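\documentclass[11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\bfB}{\boldsymbol{B}}
\newcommand{\bfE}{\boldsymbol{E}}
\newcommand{\bfG}{\boldsymbol{G}}
\newcommand{\bfJ}{\boldsymbol{J}}
\newcommand{\bfK}{\boldsymbol{K}}
\newcommand{\bfM}{\boldsymbol{M}}
\newcommand{\bfT}{\boldsymbol{T}}
\newcommand{\bfU}{\boldsymbol{U}}
\newcommand{\bfV}{\boldsymbol{V}}
\newcommand{\bfW}{\boldsymbol{W}}
\newcommand{\bfX}{\boldsymbol{X}}
\newcommand{\bfY}{\boldsymbol{Y}}
\newcommand{\bfZ}{\boldsymbol{Z}}
\newcommand{\bfx}{\boldsymbol{x}}
\newcommand{\bfy}{\boldsymbol{y}}
\newcommand{\bfPhi}{\boldsymbol{\varPhi}}
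\newcommand{\brI}{\mathbf{I}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Fro}{\operatorname{Fro}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\norm}[1]{\|{#1}\|}
\newcommand{\alphi}{\renewcommand{\labelenumi}{(\alph{enumi})}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Subspace packings that are less coherent than random ones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spectral coherence of $N$ subspaces of dimension $R$ in $D$-dimensional space is the cosine of the smallest angle between two of them.
When $N$ is much larger than $\alpha=D/R$, the Welch bound says that it is at least about $1/\sqrt{\alpha}$, while random subspaces give $2\sqrt{\alpha-1}/\alpha$.
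Filter banks and equi-isoclinic tight fusion frames close this gap only for limited $N$.
We show that the random value is not a barrier, even for exponentially many subspaces.
For every $\alpha>2$ there are $\exp(cR)$ real or complex subspaces whose coherence is so small that a single random pair attains it with probability at most $\exp(-c'R^2)$.
As $\alpha\to2$, their spectral distance has order $\sqrt{\alpha-2}$ rather than $\alpha-2$.
Moreover, whenever $R$ exceeds a fixed power of $\alpha\log N$, the coherence can be made less than $1.554/\sqrt{\alpha}$.
The constructions alternate direct sums of anticommuting matrices with random rotations.
\end{abstract}

\section{Introduction}

Throughout, $\bbF$ is the real or the complex field.
Each $R$-dimensional subspace of $\bbF^D$ is the image of an isometry in $\bbF^{D\times R}$, and the \textit{spectral} or \textit{block coherence} of $N\geq2$ such isometries $(\bfPhi_n)_{n=1}^N$ is
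\begin{equation*}
\mu:=\max_{n_1\neq n_2}\norm{\bfPhi_{n_1}^*\bfPhi_{n_2}^{}}_2.
\end{equation*}
Making $\mu$ small is the same as packing the Grassmannian with large \textit{spectral distance} $\sqrt{1-\mu^2}$~\cite{DhillonHST08}.
It is also the standard way to guarantee recovery of block-sparse signals~\cite{EldarKB10}.
We write $\mu_\bbF(D,R,N)$ for the least possible value of $\mu$, and call $\alpha=D/R$ the \textit{ratio}.
The Welch bound~\cite{LemmensS73,DhillonHST08} states that
\begin{equation}
\label{eq.Welch}
\mu_\bbF(D,R,N)^2\geq\tfrac{N-\alpha}{\alpha(N-1)},
\end{equation}
and so $\mu$ is at least about $1/\sqrt{\alpha}$ once $N$ is much larger than $\alpha$.

The known structured packings that meet or approach~\eqref{eq.Welch} are small.
Equality requires an equi-isoclinic tight fusion frame, and such a frame has at most $D^2$ members~\cite{LemmensS73,IversonO25}.
Brinkley, Fickus, Jasper and Mixon~\cite{BrinkleyFJM26} recently showed that isometries with commuting cross-Gram matrices, filter banks among them, decompose into direct sums of line packings.
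Consequently, a filter bank whose coherence stays away from $1$ has a number of channels that is bounded in terms of $\alpha$, however large $R$ may be.
Noncommuting matrices do better.
They give about $\log R$ subspaces with coherence at most $1/\sqrt{\alpha}$~\cite{FickusGI25,FarkasKN23}.
When $\alpha=2$, the Johnson--Lindenstrauss technique of~\cite{ChaoRSV17} raises this number to a small power of $R$, at a small cost in coherence.

For larger $N$, the benchmark has been to choose the subspaces at random, as proposed by Calderbank, Thompson and Xie~\cite{CalderbankTX15}.
For fixed $\alpha\geq2$ and large $R$, the coherence of random subspaces is asymptotically
\begin{equation}
\label{eq.rho}
\rho(\alpha):=\tfrac{2\sqrt{\alpha-1}}{\alpha}
\end{equation}
for any subexponential $N$~\cite{Wachter80,Collins05}.
This is up to twice the Welch bound.
It is also the spectral radius of the random walk on an $\alpha$-regular tree, so one might expect an analog of the Alon--Boppana theorem, asserting that no sufficiently large packing can do better.
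The usual probabilistic arguments offer no way past it: for $\mu<\rho(\alpha)$, a random pair of subspaces has coherence at most $\mu$ with probability at most $\exp(-cR^2)$, whereas no packing has more than $\exp(O(D))$ members (Lemma~\ref{lem.benchmarks}).
We know of no earlier packing of superpolynomial size with coherence bounded below~\eqref{eq.rho}.

Here we prove that no such Alon--Boppana theorem holds, for any $\alpha>2$.
In Section~3 we obtain $\exp(cR)$ subspaces with coherence arbitrarily close to
\begin{equation*}
\tfrac12+\tfrac1\alpha\quad(2<\alpha\leq6),
\qquad
\tfrac{2\sqrt{\alpha-2}}{\alpha}\quad(\alpha\geq6),
\end{equation*}
which is less than $\rho(\alpha)$ in every case (Theorem~\ref{thm.exponential}).
Up to the value of $c$, no packing is larger.
As $\alpha\to2$, the spectral distance of these packings exceeds that of random ones by an unbounded factor.
In Section~4 we iterate the construction and gain a constant factor for all large ratios.
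Namely, for every $\varepsilon>0$ there is a constant $C$ such that
\begin{equation*}
\mu_\bbF(D,R,N)\leq\Bigl(\sqrt{1+\sqrt2}+\varepsilon\Bigr)\sqrt{\tfrac RD}
\qquad\text{whenever $D\geq2R$ and $R\geq\bigl(\tfrac DR\log N\bigr)^C$}
\end{equation*}
(Theorem~\ref{thm.main}).
The constant is $1.5537\ldots$, compared with $2$ for random subspaces and $1$ in the Welch bound.
We do not determine the optimal constant, and our packings are not explicit.

The method starts from a direct sum of layers, as in~\cite{BrinkleyFJM26}.
The coherence of a direct sum is that of its worst layer, which is why filter banks cannot be large.
We allow bad layers, but use an error-correcting code to make them rare for each pair of subspaces.
A random rotation then spreads every vector over all of the layers, which damps the bad ones.
This resembles the distance amplification of Alon, Edmonds and Luby~\cite{AlonEL95}.
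The amount of damping is given by an outlier formula of the kind familiar from spiked random matrices~\cite{BaikBP05,BenaychN12}.
The main new point is that the rotation can be built into a system of anticommuting matrices, so that the output of one round is a valid input for the next.
The next section gathers the known results that we use.

\section{Preliminaries}

We write $[N]:=\{1,\dotsc,N\}$ and use natural logarithms.
The operator and Frobenius norms are $\norm{\cdot}_2$ and $\norm{\cdot}_{\Fro}$, and a \textit{reflection} is a self-adjoint unitary.
The number $\mu_\bbF(D,R,N)$ does not increase when $D$ is increased or when $R$ is decreased.
Regarding $\bbC^D$ as $\bbR^{2D}$ preserves coherence, and so
\begin{equation}
\label{eq.real}
\mu_\bbR(D,R,N)\leq\mu_\bbC\bigl(\lfloor\tfrac D2\rfloor,\lceil\tfrac R2\rceil,N\bigr)
\end{equation}
whenever the right-hand side is defined.
We may therefore carry out all constructions over $\bbC$.
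The following lemma, proved in the appendix, only serves to put our results in context.

\begin{lemma}[Folklore]
\label{lem.benchmarks}
Let $0\leq\mu<1$ and $B:=1+2/\sqrt{2-2\mu}$.
\begin{enumerate}
\alphi
\item
If $N$ isometries in $\bbF^{D\times R}$ have coherence at most $\mu$ then $N\leq B^{2D}$.
If their cross-Gram matrices also commute then $N\leq B^{2D/R}$.
\item
Suppose that $D/R\to\alpha>2$ as $R\to\infty$ and that $\mu<\rho(\alpha)$.
For some $c>0$ and all large $R$, two independent uniformly distributed $R$-dimensional subspaces of $\bbF^D$ have coherence at most $\mu$ with probability at most $\exp(-cR^2)$.
\end{enumerate}
\end{lemma}

\subsection{Random unitaries and free products}

We quote two results about Haar measure.

\begin{theorem}[Theorem~5.17 of~\cite{Meckes19}]
\label{thm.concentration}
There is an absolute constant $c_0>0$ with the following property.
Let $d\geq3$ and let $G$ be a finite product of copies of $\mathrm{U}(d)$ or of $\mathrm{SO}(d)$, with Haar measure and the $\ell^2$-sum of the Frobenius metrics.
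If $f:G\to\bbR$ is $\lambda$-Lipschitz then
$\bbP(|f-\bbE f|\geq t)\leq2\exp(-c_0dt^2/\lambda^2)$ for all $t>0$.
\end{theorem}

For us, a \textit{$C^*$-probability space} $(\calA,\tau)$ is a unital $C^*$-algebra with a faithful tracial state; see~\cite{VoiculescuDN92} for the notion of freeness.
A sequence of tuples of $M\times M$ matrices \textit{converges strongly} to a tuple in $\calA$ if, for every $*$-polynomial, both the normalized trace and the norm converge.

\begin{theorem}[Collins and Male~\cite{CollinsM14}]
\label{thm.strong}
Let a sequence of deterministic tuples of $M\times M$ matrices converge strongly to $y$.
Adjoin to each tuple $p$ independent Haar-distributed members of $\mathrm{U}(M)$.
Almost surely, the enlarged tuples converge strongly to $(u_1,\dotsc,u_p,y)$, where each $u_i$ is a Haar unitary and $u_1,\dotsc,u_p,y$ are $*$-free in a $C^*$-probability space.
\end{theorem}

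To bound the limiting norms we use an inequality in the style of Akemann and Ostrand~\cite{AkemannO76} and Lehner~\cite{Lehner99}.
For $z,t>0$, call $x\in\calA$ \textit{$(z,t)$-bounded} if
\begin{equation*}
\norm{x}<z,
\qquad
z\,\tau\bigl((z^2-x^*x)^{-1}\bigr)\leq t,
\qquad
\tau\bigl(x(z^2-x^*x)^{-1}\bigr)=0.
\end{equation*}
The appendix contains a proof of the next lemma.

\begin{lemma}[Folklore]
\label{lem.free}
Let $\calA_1$ and $\calA_2$ be free unital $C^*$-subalgebras of $(\calA,\tau)$, and let $x_1\in\calA_1$ be $(z,t)$-bounded.
\begin{enumerate}
\alphi
\item
If $x_2\in\calA_2$ is $(z,t)$-bounded then $\norm{x_1+x_2}\leq2z-\frac1t$.
\item
If $e\in\calA_2$ is a projection with $\tau(e)=\theta$ then $\norm{ex_1e}\leq z-\frac{1-\theta}{t}$.
\end{enumerate}
\end{lemma}

\section{The coherence of compressed direct sums}

We begin by measuring how well a random rotation damps a few large singular values.

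\begin{definition}
Let $s\geq1$ and $\delta>0$.
An $M\times M$ complex matrix is \textit{$(s,\delta)$-spiked} if its norm is at most $s$ and at most $\delta M$ of its singular values exceed $1$.
\end{definition}

\begin{lemma}
\label{lem.mixing}
Let $s\geq1$, $0<\theta\leq1$ and $\eta>0$.
There exist $\delta\in(0,1)$, $\gamma>0$ and $M_0$ with the following property.
Let $M\geq M_0$, let $\bfK\in\bbC^{M\times M}$ be $(s,\delta)$-spiked, let $\bfE$ project onto the first $\lfloor\theta M\rfloor$ coordinates, and let $\bfU,\bfV\in\mathrm{U}(M)$ be independent and Haar-distributed.
Then each of the following fails with probability at most $e^{-\gamma M}$:
\begin{enumerate}
\alphi
\item
$\norm{\bfK+\bfU\bfK\bfV}_2\leq s+\frac1s+\eta$.
\item
$\norm{\bfE\bfU\bfK\bfV\bfE}_2\leq\theta s+\frac{1-\theta}{s}+\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (b) is trivial when $\theta=1$ and (a) does not involve $\theta$, so we may assume that $\theta<1$.
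For $z>s$ and $0<\delta<\theta$, let
\begin{equation*}
t:=z\Bigl(\frac{1-\delta}{z^2-1}+\frac{\delta}{z^2-s^2}\Bigr).
\end{equation*}
As $\delta\to0$ we have $\frac1t\to z-\frac1z$.
Choosing first $z$ close to $s$ and then $\delta$ small, we arrange that
\begin{equation}
\label{eq.mixing}
2z-\tfrac1t\leq s+\tfrac1s+\tfrac\eta3,
\qquad
z-\tfrac{1-\theta}{t}\leq\theta s+\tfrac{1-\theta}{s}+\tfrac\eta3.
\end{equation}

Let $\bfB$ be the diagonal matrix whose first $\lfloor\delta M\rfloor$ diagonal entries are $s$ and whose other diagonal entries are $1$.
The singular values of $\bfK$ are termwise at most those of $\bfB$, and every number in $[0,1]$ is the mean of two unimodular numbers.
Thus $\bfK$ is the mean of two matrices of the form $\bfW_1\bfB\bfW_2$ with $\bfW_1$ and $\bfW_2$ unitary.
Both norms in the statement are convex in $\bfK$, and their distributions do not change when $\bfK$ is multiplied by unitaries.
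Their expectations are therefore at most what they are when $\bfK=\bfB$.
In that case, they are distributed as
\begin{equation}
\label{eq.two norms}
\norm{\bfU_1\bfB+\bfW\bfU_2\bfB\bfW^*}_2
\qquad\text{and}\qquad
\norm{(\bfW\bfE\bfW^*)\bfU_1\bfB(\bfW\bfE\bfW^*)}_2,
\end{equation}
respectively, where $\bfU_1,\bfU_2,\bfW$ are independent and Haar-distributed.

The pair $(\bfB,\bfE)$ converges strongly to a pair $(b,e)$ in the algebra $\bbC^3$, whose atoms have the positive weights $\delta$, $\theta-\delta$ and $1-\theta$.
By Theorem~\ref{thm.strong}, the norms~\eqref{eq.two norms} converge almost surely to
\begin{equation*}
\norm{u_1b+wu_2bw^*}
\qquad\text{and}\qquad
\norm{(wew^*)u_1b(wew^*)}.
\end{equation*}
They are bounded, so their expectations converge as well.
Let $\calA_1$ be generated by $u_1,u_2,b,e$.
Since $w$ is a Haar unitary that is free from $\calA_1$, the algebras $\calA_1$ and $\calA_2:=w\calA_1w^*$ are free.
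Each $u_ib$ is $(z,t)$-bounded, as is its conjugate by $w$, because $z\tau((z^2-b^2)^{-1})=t$ and $\tau(u_ib(z^2-b^2)^{-1})=0$.
Lemma~\ref{lem.free} thus bounds the two limits by the left-hand sides in~\eqref{eq.mixing}.

It follows that for large $M$, uniformly in $\bfK$, the expectation of each norm in the statement is smaller than its claimed bound by at least $\frac\eta3$.
Both norms are $\sqrt2s$-Lipschitz functions of $(\bfU,\bfV)$, and Theorem~\ref{thm.concentration} finishes the proof.
\end{proof}

\subsection{Clifford tuples}

Our spiked matrices come from the following packings, whose ratio is $2^k$.

\begin{definition}
\label{def.tuple}
A \textit{graded space} is a complex Euclidean space $\calH$ together with a reflection $\bfZ$ of trace zero.
A \textit{Clifford $k$-tuple} on it is a sequence $X=(\bfX_j)_{j=1}^k$ of reflections such that $\bfZ,\bfX_1,\dotsc,\bfX_k$ pairwise anticommute.
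It is \textit{balanced} if $\Tr(\bfZ\bfX_1\dotsb\bfX_k)=0$.
For $\calS\subseteq[k]$, let $\bfX_\calS$ be the product of $(\bfX_j)_{j\in\calS}$ in increasing order.
We associate to $X$ the isometry
\begin{equation*}
\bfPhi_X:\calH\to\textstyle\bigoplus_{\calS\subseteq[k]}\calH,
\qquad
\bfPhi_X\bfy:=2^{-k/2}(\bfX_\calS\bfy)_{\calS\subseteq[k]}.
\end{equation*}
The \textit{normalized cross-Gram operator} of two Clifford $k$-tuples on the same graded space is
\begin{equation*}
\bfK(X,Y):=2^{k/2}\bfPhi_X^*\bfPhi_Y^{}=2^{-k/2}\sum_{\calS\subseteq[k]}\bfX_\calS^*\bfY_\calS^{}.
\end{equation*}
The \textit{excess} of $N$ such tuples $(X_n)_{n=1}^N$ is $\max_{n_1\neq n_2}\norm{\bfK(X_{n_1},X_{n_2})}_2$.
\end{definition}

In other words, the excess is the coherence of $(\bfPhi_{X_n})_{n=1}^N$ divided by $1/\sqrt{\alpha}$.
We allow repeated tuples.

\begin{example}
\label{ex.standard}
Let $\bfX_0:=\left[\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right]$ and $\bfZ_0:=\left[\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right]$.
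Grade $(\bbC^2)^{\otimes k}$ by $\bfZ_0^{\otimes k}$.
The Jordan--Wigner matrices $\bfZ_0^{\otimes(j-1)}\otimes\bfX_0\otimes\brI^{\otimes(k-j)}$, $j\in[k]$, form a Clifford $k$-tuple.
It is balanced, since the product in question has zero diagonal.
Any $N$ copies of this tuple have excess $2^{k/2}$.
\end{example}

\begin{lemma}
\label{lem.tuples}
Let $X$ and $Y$ be Clifford $k$-tuples on a graded space, and let $\bfK:=\bfK(X,Y)$.
\begin{enumerate}
\alphi
\item
$\bfZ\bfK=\bfK\bfZ$, and $\bfX_j\bfK=\bfK\bfY_j$ for every $j\in[k]$.
\item
$\bfK=\frac1{\sqrt2}(\bfK^-+\bfX_k\bfK^-\bfY_k)$, where $\bfK^-$ is the normalized cross-Gram operator of the first $k-1$ entries of $X$ and $Y$, with $\bfK^-=\brI$ if $k=1$.
\item
If every $\bfX_i$ anticommutes with every $\bfY_j$ then $\bfK$ is unitary.
\end{enumerate}
\end{lemma}

\begin{proof}
(a)
Each $\bfX_\calS^*\bfY_\calS^{}$ has an even number of factors, and so commutes with $\bfZ$.
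Next, $\bfX_\calS\bfX_j=\pm\bfX_{\calS\triangle\{j\}}$ and $\bfY_\calS\bfY_j=\pm\bfY_{\calS\triangle\{j\}}$ with the same sign, which gives $\bfX_j\bfK\bfY_j=\bfK$.

(b)
Split the sum according to whether $k\in\calS$.

(c)
The reflection $\bfX_k$ commutes with $\bfX_j\bfY_j$ for $j<k$.
By (b) and induction, $\bfK$ is the product of the operators $\frac1{\sqrt2}(\brI+\bfX_j\bfY_j)$.
Each is unitary, because $\bfX_j\bfY_j+\bfY_j\bfX_j=0$.
\end{proof}

Unitary $\bfK$ is the ideal case, since it corresponds to coherence exactly $1/\sqrt\alpha$.
We now form direct sums in which most layers are ideal and the others are no worse than a given packing.

\begin{lemma}
\label{lem.layers}
Suppose that $N\geq2$ Clifford $k$-tuples on a graded space of dimension $h$ have excess at most $s$, where $s\geq1$.
Let $\delta\in(0,1)$, let $A:=\lceil\frac2\delta\rceil$, and let $L\geq4\delta^{-2}\log N$ be an integer.
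Then some graded space of dimension $Lh^A$ carries $N$ balanced Clifford $k$-tuples $(\widehat X_n)_{n=1}^N$ such that $\bfK(\widehat X_{n_1},\widehat X_{n_2})$ is $(s,\delta)$-spiked whenever $n_1\neq n_2$.
\end{lemma}

\begin{proof}
Let $(X_n)_{n=1}^N$ be the given tuples on $\calH$, and grade $\calH^{\otimes A}$ by $\bfZ^{\otimes A}$.
For $a\in[A]$ and any Clifford $k$-tuple $X$ on $\calH$, define one on $\calH^{\otimes A}$ by
\begin{equation*}
\bfX_j^{(a)}:=\bfZ^{\otimes(a-1)}\otimes\bfX_j\otimes\brI^{\otimes(A-a)}.
\end{equation*}
It is balanced.
Indeed, if $k$ is odd then the product in Definition~\ref{def.tuple} anticommutes with $\bfZ^{\otimes A}$, and if $k$ is even then it has $\bfZ$ as a tensor factor in each position other than $a$.
If $a\neq a'$ then each $\bfX_i^{(a)}$ anticommutes with each $\bfY_j^{(a')}$, and so $\bfK(X^{(a)},Y^{(a')})$ is unitary by Lemma~\ref{lem.tuples}(c).
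Meanwhile $\bfK(X^{(a)},Y^{(a)})=\brI^{\otimes(a-1)}\otimes\bfK(X,Y)\otimes\brI^{\otimes(A-a)}$.

By Hoeffding's inequality, two independent uniformly random words in $[A]^L$ agree in more than $\delta L$ positions with probability at most $\exp(-\delta^2L/2)\leq N^{-2}$.
Hence there are words $(a_n)_{n=1}^N$ in $[A]^L$, any two of which agree in at most $\delta L$ positions.
On the direct sum of $L$ copies of $\calH^{\otimes A}$, let
\begin{equation*}
\widehat X_n:=\bigoplus_{\ell=1}^LX_n^{(a_n(\ell))}.
\end{equation*}
For $n_1\neq n_2$, the operator $\bfK(\widehat X_{n_1},\widehat X_{n_2})$ is block diagonal.
All but at most $\delta L$ of its $L$ blocks are unitary, and the remaining blocks have norm at most $s$.
\end{proof}

Passing to a random subspace of each member of this packing yields the following result.

\begin{theorem}
\label{thm.compression}
Let $s\geq1$, $0<\theta\leq1$ and $\eta>0$.
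There exist $A\geq1$ and $c>0$ such that the following holds for all positive integers $D$, $R$, $k$ and all $N\geq2$.
If some graded space of dimension $h$ carries $N$ Clifford $k$-tuples of excess at most $s$, and
\begin{equation}
\label{eq.compression}
R\leq\theta(2^{-k}D-h^A),
\qquad
h^A\log N\leq cR,
\end{equation}
then
\begin{equation*}
\mu_\bbC(D,R,N)\leq2^{-k/2}\bigl(\theta s+\tfrac{1-\theta}{s}+\eta\bigr).
\end{equation*}
\end{theorem}

\begin{proof}
Take $\delta$, $\gamma$ and $M_0$ from Lemma~\ref{lem.mixing}, and let $A:=\lceil\frac2\delta\rceil$.
Put $L:=\lfloor2^{-k}D/h^A\rfloor$ and $M:=Lh^A$.
Then $2^kM\leq D$, and~\eqref{eq.compression} gives $R\leq\theta M$ and $M\geq L\geq R/h^A\geq c^{-1}\log N$.
If $c$ is small enough, we therefore have
\begin{equation*}
L\geq4\delta^{-2}\log N,
\qquad
M\geq M_0,
\qquad
N^2e^{-\gamma M}<1.
\end{equation*}
Let $(\widehat X_n)_{n=1}^N$ be the tuples on $\bbC^M$ provided by Lemma~\ref{lem.layers}.
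Let $\bfJ:\bbC^R\to\bbC^M$ be the inclusion of the first $R$ coordinates, and let $(\bfU_n)_{n=1}^N$ be independent and Haar-distributed in $\mathrm{U}(M)$.
The maps $\bfPhi_{\widehat X_n}\bfU_n\bfJ$ are isometries from $\bbC^R$ into a space of dimension $2^kM\leq D$.
Their cross-Gram matrices are
\begin{equation*}
2^{-k/2}\bfJ^*\bfU_{n_1}^*\bfK(\widehat X_{n_1},\widehat X_{n_2})\bfU_{n_2}^{}\bfJ.
\end{equation*}
Since $R\leq\lfloor\theta M\rfloor$, Lemma~\ref{lem.mixing}(b) and a union bound show that, with positive probability, these satisfy the claimed bound for all $n_1\neq n_2$.
\end{proof}

Theorem~\ref{thm.compression} is useful even when its input is the worst possible packing, in which all of the subspaces coincide.
For $b\geq2$ and $\alpha>b$, define
\begin{equation*}
m_b(\alpha):=
\begin{cases}
\dfrac{b-1}{\alpha}+\dfrac1b,&\ \alpha\leq b^2+b,\medskip\\
\dfrac{2\sqrt{\alpha-b}}{\alpha},&\ \alpha\geq b^2+b.
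\end{cases}
\end{equation*}

\begin{theorem}
\label{thm.exponential}
Let $\bbF$ be $\bbR$ or $\bbC$, let $b\geq2$ be a power of $2$, and let $\alpha>b$ and $\varepsilon>0$.
There exists $c>0$ such that
\begin{equation*}
\mu_\bbF(D,R,N)\leq m_b(\alpha)+\varepsilon
\qquad\text{whenever $D\geq\alpha R$ and $2\leq N\leq e^{cR}$.}
\end{equation*}
Moreover, $m_2(\alpha)<\rho(\alpha)$ for every $\alpha>2$.
\end{theorem}

\begin{proof}
If $D\geq\alpha R$ then $\lfloor\frac D2\rfloor\geq\alpha(\lceil\frac R2\rceil-1)$.
By~\eqref{eq.real}, it thus suffices to treat $\bbF=\bbC$ under the weaker hypothesis $D\geq\alpha(R-1)$.

Write $b=2^k$ and let $s:=\max\{\sqrt b,\sqrt{(\alpha-b)/b}\,\}$.
When $\theta=b/\alpha$, a direct calculation gives
\begin{equation*}
b^{-1/2}\bigl(\theta s+\tfrac{1-\theta}{s}\bigr)=m_b(\alpha).
\end{equation*}
Fix $\theta\in(b/\alpha,1)$ for which the left-hand side is at most $m_b(\alpha)+\frac\varepsilon2$.
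Apply Theorem~\ref{thm.compression} with $\eta=\frac\varepsilon2$ to $N$ copies of the tuple in Example~\ref{ex.standard}.
These have excess $\sqrt b\leq s$, and $h=b$ does not depend on $N$.
Because $\theta\alpha>b$, the first condition in~\eqref{eq.compression} holds for all large $R$.
If $c$ is small enough then $2\leq N\leq e^{cR}$ forces $R$ to be this large and also implies the second condition.

The inequality $m_2(\alpha)<\rho(\alpha)$ is clear when $\alpha\geq6$.
For $2<\alpha\leq6$ it amounts to $(\alpha+2)^2<16(\alpha-1)$, that is, to $(\alpha-2)(\alpha-10)<0$.
\end{proof}

\begin{example}
Take $D=4R$ and $b=2$.
Before compression, the subspaces have dimension about $2R$, and almost all of the principal angles between any two of them equal $\frac\pi4$.
Some of them nevertheless intersect, namely in the layers where their code words agree.
Passing to random halves of these subspaces leaves exponentially many subspaces with coherence $\frac34+\varepsilon$, whereas $\rho(4)=\frac{\sqrt3}{2}\approx0.866$.
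By Lemma~\ref{lem.benchmarks}(b), a list of $\exp(c'R^2)$ independent random subspaces is unlikely to contain even one pair that is this incoherent, provided $\varepsilon$ and $c'$ are small.
\end{example}

\begin{remark}
For $2<\alpha\leq6$, the squared spectral distances of our packings and of random ones are, in the limit,
\begin{equation*}
1-m_2(\alpha)^2=\frac{(\alpha-2)(3\alpha+2)}{4\alpha^2}
\qquad\text{and}\qquad
1-\rho(\alpha)^2=\frac{(\alpha-2)^2}{\alpha^2}.
\end{equation*}
The first vanishes only to first order at $\alpha=2$.
At the other extreme, $m_b(\alpha)\geq2/\sqrt\alpha-1/\alpha$ for every $b$, so the relative gain in Theorem~\ref{thm.exponential} tends to zero as $\alpha$ grows.
The reason is that its input has the large excess $\sqrt b$.
\end{remark}

\section{Clifford tuples of bounded excess}

To gain a constant factor at every large ratio, we need long Clifford tuples whose excess is small.
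We build them one entry at a time, choosing each new entry at random so that it acts as the rotation in Lemma~\ref{lem.mixing}(a).

We first recall how Clifford tuples decompose.
Let $(m,\nu):=(2^{(k+1)/2},1)$ when $k$ is odd and $(m,\nu):=(2^{k/2},2)$ when $k$ is even, and note that
\begin{equation}
\label{eq.sizes}
2^{k/2}\leq m\leq\nu m\leq2^k.
\end{equation}
The complex Clifford algebra with $k+1$ generators has exactly $\nu$ irreducible $*$-representations $(\pi_i)_{i=1}^\nu$, each of dimension $m$.
When $\nu=2$, the product of all of the generators acts in them as opposite nonzero scalars.
A balanced Clifford $k$-tuple $X$ on a graded space $\calH$ of dimension $h$ therefore defines, along with $\bfZ$, a representation in which each $\pi_i$ has multiplicity $w:=h/(\nu m)$.
Choose a unitary
\begin{equation*}
\bfT_X:\bigoplus_{i=1}^\nu\bbC^m\otimes\bbC^w\to\calH
\end{equation*}
that carries $\bigoplus_i\pi_i\otimes\brI_w$ to this representation.
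If $Y$ is a second balanced tuple on $\calH$, then Lemma~\ref{lem.tuples}(a) and Schur's lemma give matrices $\bfK_i\in\bbC^{w\times w}$ such that
\begin{equation}
\label{eq.Schur}
\bfT_X^*\bfK(X,Y)\bfT_Y^{}=\bigoplus_{i=1}^\nu\brI_m\otimes\bfK_i.
\end{equation}

Our starting point is that random tuples already have bounded excess.
The value of the bound will not matter.

\begin{lemma}
\label{lem.start}
There is an absolute constant $C_0$ such that, for all $k\geq1$ and $N\geq2$, some graded space of dimension $h=2^k\lceil6\log N\rceil$ carries $N$ Clifford $k$-tuples of excess at most $C_0$.
\end{lemma}

\begin{proof}
Let $X$ be the direct sum of $\lceil6\log N\rceil$ copies of the tuple in Example~\ref{ex.standard}.
By~\eqref{eq.sizes}, $w\geq6\log N$.
The unitaries that commute with $\bfZ$ form a group $G\cong\mathrm{U}(\frac h2)\times\mathrm{U}(\frac h2)$.
Let $(\bfU_n)_{n=1}^N$ be independent and Haar-distributed in $G$, and let $X_n:=\bfU_n^{}X\bfU_n^*$ and $\bfT_{X_n}:=\bfU_n\bfT_X$.

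Fix $n_1\neq n_2$.
Then $\bfU:=\bfU_{n_1}^*\bfU_{n_2}^{}$ is Haar-distributed in $G$, and~\eqref{eq.Schur} reads
\begin{equation*}
\bigoplus_{i=1}^\nu\brI_m\otimes\bfK_i
=2^{-k/2}\sum_{\calS\subseteq[k]}\bfT_X^*\bfX_\calS^*\bfU\bfX_\calS^{}\bfT_X^{}.
\end{equation*}
Fix $i$ and unit vectors $\bfx,\bfy\in\bbC^w$.
Let $\bfM$ be the operator for which $\bfT_X^*\bfM\bfT_X^{}$ equals $\brI_m\otimes\bfy\bfx^*$ on the $i$th summand and vanishes on any other.
It commutes with each $\bfX_\calS$ and has $\norm{\bfM}_{\Fro}=\sqrt m$.
Taking traces gives
\begin{equation*}
\bfx^*\bfK_i\bfy=\tfrac{2^{k/2}}{m}\Tr(\bfU\bfM).
\end{equation*}
By~\eqref{eq.sizes}, the real part of this quantity is an $m^{-1/2}$-Lipschitz function of $\bfU$, and its mean is zero.
Theorem~\ref{thm.concentration} with $d=\frac h2$ would apply directly to $\Tr(\bfU\bfM)/m$, whose Lipschitz constant is $m^{-1/2}$; the extra factor $2^{k/2}\leq m$ must be restored, and so the constant that we use for $\real(\bfx^*\bfK_i\bfy)$ is the larger value $\lambda=2^{k/2}m^{-1/2}\leq\sqrt m$.
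Since $h\geq mw$, we obtain
\begin{equation*}
\bbP\bigl(\real(\bfx^*\bfK_i\bfy)\geq t\bigr)
\leq2\exp\bigl(-\tfrac{c_0ht^2}{2m}\bigr)
\leq2\exp\bigl(-\tfrac12c_0wt^2\bigr).
\end{equation*}
The unit sphere of $\bbC^w$ has a $\frac14$-net with at most $9^{2w}$ points, and $\norm{\bfK_i}_2$ is at most twice the maximum of $\real(\bfx^*\bfK_i\bfy)$ over pairs of net points.
If $t$ is a large enough absolute constant, it follows that $\max_i\norm{\bfK_i}_2\leq2t$ except with probability at most $e^{-w}\leq N^{-6}$.
A union bound over $n_1$ and $n_2$ gives the result with $C_0=2t$.
\end{proof}

The next lemma is the heart of the construction.
It doubles the ratio and changes the excess according to the function
\begin{equation*}
f(s):=\tfrac1{\sqrt2}\bigl(s+\tfrac1s\bigr).
\end{equation*}

\begin{lemma}
\label{lem.doubling}
Let $s\geq1$ and $\eta>0$.
There exist $A,B\geq1$ such that the following holds for all $k\geq1$ and $N\geq2$.
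If some graded space of dimension $h$ carries $N$ Clifford $k$-tuples of excess at most $s$, then some graded space of dimension at most $B2^kh^A\log N$ carries $N$ Clifford $(k+1)$-tuples of excess at most $f(s)+\eta$.
\end{lemma}

\begin{proof}
Take $\delta$, $\gamma$ and $M_0$ from Lemma~\ref{lem.mixing}, with $\theta=\frac12$, say.
Let $L:=\lceil B'2^k\log N\rceil$, where $B'$ is large in terms of these three constants.
Lemma~\ref{lem.layers}, applied with $\frac\delta2$ in place of $\delta$, gives balanced $k$-tuples $(X_n)_{n=1}^N$ on a graded space $(\calH,\bfZ)$ of dimension $Lh^A$ whose normalized cross-Gram operators are $(s,\frac\delta2)$-spiked.
Their common multiplicity is $w=Lh^A/(\nu m)\geq B'\log N$, by~\eqref{eq.sizes}.

Let $\bfU_{n,i}$, for $n\in[N]$ and $i\in[\nu]$, be independent and Haar-distributed in $\mathrm{U}(w)$, and put
\begin{equation*}
\bfU_n:=\bfT_{X_n}^{}\Bigl(\,\bigoplus_{i=1}^\nu\brI_m\otimes\bfU_{n,i}\Bigr)\bfT_{X_n}^*.
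\end{equation*}
This unitary commutes with $\bfZ$ and with each entry $\bfX_{n,j}$ of $X_n$.
Consequently,
\begin{equation*}
\bfZ':=\begin{bmatrix}\bfZ&0\\0&-\bfZ\end{bmatrix},
\qquad
\bfX'_{n,j}:=\begin{bmatrix}\bfX_{n,j}&0\\0&-\bfX_{n,j}\end{bmatrix}\quad(j\in[k]),
\qquad
\bfX'_{n,k+1}:=\begin{bmatrix}0&\bfU_n\\\bfU_n^*&0\end{bmatrix}
\end{equation*}
are pairwise anticommuting reflections.
They define a grading of $\calH\oplus\calH$ that does not depend on $n$, and a Clifford $(k+1)$-tuple $X_n'$ on it.

Fix $n_1\neq n_2$ and let $\bfK:=\bfK(X_{n_1},X_{n_2})$.
The first $k$ entries of $X'_{n_1}$ and $X'_{n_2}$ have normalized cross-Gram operator $\bfK\oplus\bfK$.
Lemma~\ref{lem.tuples}(b) therefore gives
\begin{equation*}
\sqrt2\,\bfK(X'_{n_1},X'_{n_2})
=(\bfK+\bfU_{n_1}^{}\bfK\bfU_{n_2}^*)\oplus(\bfK+\bfU_{n_1}^*\bfK\bfU_{n_2}^{}).
\end{equation*}
By~\eqref{eq.Schur}, the norm of this operator is the largest of the norms of
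\begin{equation}
\label{eq.blocks}
\bfK_i+\bfU_{n_1,i}^{}\bfK_i\bfU_{n_2,i}^*
\qquad\text{and}\qquad
\bfK_i+\bfU_{n_1,i}^*\bfK_i\bfU_{n_2,i}^{},
\qquad i\in[\nu].
\end{equation}
Each singular value of $\bfK_i$ occurs $m$ times in $\bfK$.
So at most $\frac\delta2\nu w\leq\delta w$ of them exceed $1$, and $\bfK_i$ is $(s,\delta)$-spiked.
It does not depend on the $\bfU_{n,i}$.
By Lemma~\ref{lem.mixing}(a), each matrix in~\eqref{eq.blocks} has norm at most $s+\frac1s+\eta$ except with probability at most $e^{-\gamma w}$.
There are at most $4N^2$ such matrices in all, and $4N^2e^{-\gamma w}<1$ when $B'$ is large.
Thus some choice of $(X_n')_{n=1}^N$ has excess at most $f(s)+\eta$.
Finally, $\dim(\calH\oplus\calH)=2Lh^A\leq4B'2^kh^A\log N$.
\end{proof}

On $[1,\infty)$, the derivative of $f$ lies in $[0,\frac1{\sqrt2})$, and its unique fixed point is
\begin{equation*}
\kappa:=\sqrt{1+\sqrt2}.
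\end{equation*}
In particular,
\begin{equation}
\label{eq.contraction}
f(\kappa+x)\leq\kappa+\tfrac{x}{\sqrt2}\qquad\text{for all }x\geq0.
\end{equation}
A bounded number of doublings thus brings the excess close to $\kappa$, whatever the value of $k$.

\begin{theorem}
\label{thm.tuples}
For every $\varepsilon>0$ there is a constant $C_1$ such that, for all $k\geq1$ and $N\geq2$, some graded space of dimension at most $(2^k\log N)^{C_1}$ carries $N$ Clifford $k$-tuples of excess at most $\kappa+\varepsilon$.
\end{theorem}

\begin{proof}
For $i\geq0$ let $s_i:=\kappa+\frac\varepsilon2+2^{-i/2}C_0$, and let $\eta:=(1-\frac1{\sqrt2})\frac\varepsilon2$.
By~\eqref{eq.contraction}, $f(s_i)+\eta\leq s_{i+1}$.
Fix $j\geq1$ such that $s_j\leq\kappa+\varepsilon$.

If $k>j$, begin with the $(k-j)$-tuples of Lemma~\ref{lem.start}, whose excess is at most $s_0$, and apply Lemma~\ref{lem.doubling} $j$ times.
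If $k\leq j$, begin with $N$ copies of the $1$-tuple of Example~\ref{ex.standard}, whose excess is $\sqrt2<\kappa<s_{j-k+1}$, and apply Lemma~\ref{lem.doubling} $k-1$ times.
In both cases we reach $k$-tuples of excess at most $s_j$.

Let $\varLambda:=2^k\log N$.
Since $\varLambda\geq2\log2>1$, every constant is at most a fixed power of $\varLambda$.
The initial dimension is at most $8\varLambda$.
Each of the at most $j$ steps takes a dimension $h$ to at most $B\varLambda h^A$, where $A$ and $B$ depend only on $\eta$ and $s_0,\dotsc,s_j$, and so only on $\varepsilon$.
This gives the bound on the dimension.
\end{proof}

One last compression removes the requirement that the ratio be a power of $2$.

\begin{theorem}
\label{thm.main}
Let $\bbF$ be $\bbR$ or $\bbC$.
For every $\varepsilon>0$ there is a constant $C$ such that
\begin{equation*}
\mu_\bbF(D,R,N)\leq\Bigl(\sqrt{1+\sqrt2}+\varepsilon\Bigr)\sqrt{\tfrac RD}
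\end{equation*}
for all positive integers $D$, $R$ and $N$ that satisfy $D\geq2R$, $N\geq2$ and $R\geq(\frac DR\log N)^C$.
\end{theorem}

\begin{proof}
Let $\alpha:=D/R$.
Since coherence is at most $1$, we may assume that $\alpha>\kappa^2>2.4$.

First let $\bbF=\bbC$.
Let $\eta\leq\frac15$ be the reciprocal of an integer, to be chosen small in terms of $\varepsilon$, and let $s:=\kappa+\eta$.
There is an integer $k\geq1$ for which
\begin{equation*}
\theta_0:=\tfrac{(1+\eta)2^k}{\alpha}\in(\tfrac12,1].
\end{equation*}
Let $\theta\leq1$ be the least multiple of $\eta$ that is at least $\theta_0$.
Only finitely many values of $\theta$ can occur, so we may take $A$ and $c$ in Theorem~\ref{thm.compression} to depend only on $\eta$.

Theorem~\ref{thm.tuples} provides $N$ Clifford $k$-tuples of excess at most $s$ in dimension $h\leq(\alpha\log N)^{C_1}$.
Because $\alpha\log N\geq2\log2>1$, taking $C$ large ensures that $h^A\log N\leq cR$ and $h^A\leq\eta R$.
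The latter gives
\begin{equation*}
2^{-k}D=\tfrac{(1+\eta)R}{\theta_0}\geq\tfrac R\theta+h^A,
\end{equation*}
and so~\eqref{eq.compression} holds.

The function $g(u):=u(s-\frac1s)+\frac1{us}$ is convex for $u>0$, with $g(1)=s$ and $g(\frac1{\sqrt2})=f(s)\leq s$.
Hence $\theta s+\frac{1-\theta}{s}=\sqrt\theta\,g(\sqrt\theta)\leq\sqrt\theta\,s$.
Since $\theta\leq(1+2\eta)\theta_0$, Theorem~\ref{thm.compression} now gives
\begin{equation*}
\sqrt\alpha\,\mu_\bbC(D,R,N)
\leq\sqrt{\tfrac{1+\eta}{\theta_0}}\,\bigl(\sqrt\theta\,s+\eta\bigr)
\leq\sqrt{1+\eta}\,\Bigl(\sqrt{1+2\eta}\,(\kappa+\eta)+\sqrt2\,\eta\Bigr),
\end{equation*}
which is at most $\kappa+\varepsilon$ when $\eta$ is small.

Now let $\bbF=\bbR$, and let $D':=\lfloor\frac D2\rfloor$, $R':=\lceil\frac R2\rceil$ and $\alpha':=D'/R'$.
Then $(1-\frac2R)\alpha\leq\alpha'\leq\alpha$.
Also $R'\geq(\alpha'\log N)^{C-3}$, because $(2\log2)^3>2$.
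Since $R\geq(2\log2)^C$, taking $C$ large makes $\alpha'/\alpha$ as close to $1$ as we wish, and in particular makes $\alpha'\geq2$.
The result follows from~\eqref{eq.real} and the complex case with $\frac\varepsilon2$ in place of $\varepsilon$.
\end{proof}

\begin{remark}
The exponent $C$ in Theorem~\ref{thm.main} does not depend on the ratio.
The theorem thus applies when $\alpha$ grows like a small power of $R$, and $N$ may then be as large as $\exp(R^c)$.
If moreover $N/\alpha\to\infty$, then~\eqref{eq.Welch} shows that these packings are optimal to within a factor of $\kappa+\varepsilon+o(1)$.
By contrast, Lemma~\ref{lem.benchmarks}(a) shows that the coherence of every filter bank tends to $1$ as soon as $(\log N)/\alpha\to\infty$.

We do not claim that $\kappa$ is best possible.
For ratios close to $2^k\sqrt2$, the proof above already gives the slightly smaller constant $2(2-\sqrt2)^{1/2}\approx1.531$, since $g$ then takes a value close to its minimum.
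\end{remark}

For $\alpha\geq2$, let $\mu_*(\alpha)$ be the infimum of those $\mu$ such that the number of $R$-dimensional subspaces of $\bbC^{\lceil\alpha R\rceil}$ with coherence at most $\mu$ can be made to grow faster than every power of $R$.
For $\alpha>2$, our results and~\eqref{eq.Welch} give
\begin{equation*}
\tfrac1{\sqrt\alpha}
\leq\mu_*(\alpha)
\leq\min\bigl\{m_2(\alpha),\tfrac{\kappa}{\sqrt\alpha}\bigr\}
<\rho(\alpha).
\end{equation*}

\begin{problem}
Is $\mu_*(\alpha)$ strictly greater than $1/\sqrt\alpha$?
In particular, is $\mu_*(2)=1$?
\end{problem}

\appendix

\section{Supplementary proofs}

\begin{proof}[Proof of Lemma~\ref{lem.benchmarks}]
(a)
Choose a unit vector in each subspace.
These vectors are at least $\sqrt{2-2\mu}$ apart in a real space of dimension at most $2D$, and comparing volumes gives $N\leq B^{2D}$.
If the cross-Gram matrices commute, regard the isometries as complex.
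By Theorem~3.6(a) of~\cite{BrinkleyFJM26}, there are then $N$ unit vectors in $\bbC^{\lfloor D/R\rfloor}$ with coherence at most $\mu$, and the same argument applies to them.

(b)
The cross-Gram matrix of the two subspaces has the same singular values $(\sigma_r)_{r=1}^R$ as the $R\times R$ corner of a Haar-distributed member of $\mathrm{SO}(D)$ or $\mathrm{U}(D)$.
Their empirical distribution converges in probability to a law whose support is $[0,\rho(\alpha)]$~\cite{Wachter80,Collins05}.
Thus $F:=\sum_r\max\{\sigma_r-\mu,0\}$ satisfies $\bbE F\geq\beta R$ for some $\beta>0$ and all large $R$.
By Mirsky's inequality, $F$ is $\sqrt R$-Lipschitz.
Theorem~\ref{thm.concentration} gives $\bbP(F=0)\leq2\exp(-c_0\beta^2DR)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem.free}]
We may assume that $\calA_1$ and $\calA_2$ generate $\calA$, which acts faithfully on $L^2(\calA,\tau)$ by left multiplication.
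Let $Q_i$ project onto the closed span of those alternating products of trace-zero members of $\calA_1$ and $\calA_2$ that begin in $\calA_i$.
Freeness gives $Q_1+Q_2\leq1$.
It also identifies $L^2(\calA,\tau)$ with $L^2(\calA_i,\tau)\otimes\ker Q_i$ in such a way that $\calA_i$ acts on the first factor, and $1-Q_i$ acts on that factor as the projection onto the vector $1$; see Section~1.5 of~\cite{VoiculescuDN92}.

For $x\in\calA$ let $\widetilde x:=\left[\begin{smallmatrix}0&x\\x^*&0\end{smallmatrix}\right]$, so that $\norm{x}$ is the largest point of the spectrum of $\widetilde x$.
We let $Q_i$ and $e$ act diagonally on $\bbC^2\otimes L^2(\calA,\tau)$.
Suppose that $x\in\calA_i$ is $(z,t)$-bounded, and define $J:\bbC^2\to\bbC^2\otimes L^2(\calA_i,\tau)$ by $Jv:=v\otimes1$.
The matrix $J^*(z-\widetilde x)^{-1}J$ has both diagonal entries equal to $z\tau((z^2-x^*x)^{-1})$, and its off-diagonal entries are $\tau(x(z^2-x^*x)^{-1})=0$ and its conjugate.
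Hence $\norm{(z-\widetilde x)^{-1/2}J}^2\leq t$, that is, $JJ^*\leq t(z-\widetilde x)$.
Tensoring with the identity on $\ker Q_i$ gives
\begin{equation}
\label{eq.operator inequality}
\widetilde x\leq z-\tfrac1t(1-Q_i).
\end{equation}

(a)
Adding~\eqref{eq.operator inequality} for $x_1$ and $x_2$ and using $Q_1+Q_2\leq1$ gives $\widetilde x_1+\widetilde x_2\leq2z-\frac1t$.

(b)
The vector $e\in L^2(\calA_2,\tau)$ has squared norm $\theta$, so $e(1-Q_2)e\leq\theta e$.
Therefore
\begin{equation*}
e(1-Q_1)e\geq eQ_2e\geq(1-\theta)e,
\end{equation*}
and~\eqref{eq.operator inequality} gives $e\widetilde x_1e\leq(z-\frac{1-\theta}{t})e$.
The scalar here is nonnegative, since $(z,t)$-boundedness forces $t\geq\frac1z$.
The claim follows.
\end{proof}

\paragraph{Correction to the proof of Lemma~\ref{lem.start}.}
The sentence that follows the formula for $\bfx^*\bfK_i\bfy$ misstates the Lipschitz constant of its real part as $m^{-1/2}$.
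The correct constant is $2^{k/2}m^{-1/2}\leq\sqrt m$.
This is the value used in the displayed tail bound, so nothing else changes.

\end{document}
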